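\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{frontmatter}

\title{Exact Spectrum and Sharp Deviation from the First Law for Particle-like
Quantum Kerr-Newman-de Sitter Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the particle-like quantization condition $Mr_+=n$ in closed form for
all Kerr-Newman-de Sitter black holes. For the extremal uncharged levels,
Biswas and Shivottam found numerically a root mean square deviation from the
First Law of order $\Lambda^{0.45\pm0.01}$. We prove that the exponent as
$\Lambda\to0$ is exactly $1/2$, and obtain the coefficient ($\approx0.170$)
and the next term, which oscillates with $1/(3\Lambda)$. We then remove the
restrictions to zero temperature and zero charge. The deviation scales as
$\Lambda$ over the full uncharged spectrum. Over the charged spectrum it scales
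as $\Lambda^{5/4}$ for transitions that preserve the charge, and as
$\Lambda^{1/2}$ for those that change it. The number of levels is finite
because of the horizon area bound $4\pi/\Lambda$, and a finite-difference
First Law with averaged potentials holds exactly between any two levels.
\end{abstract}

\end{frontmatter}

\section{\label{sec:intro}Introduction}
Classical rotating black holes in de Sitter space obey the First Law of
thermodynamics \cite{sekiwa,dolan}. Building on a model for charged black holes
\cite{nicolini}, de Freitas Pacheco and Silk \cite{silk} quantized the Kerr
solution by taking its spin to be an integer and its horizon radius to be an
integer number of Compton wavelengths. They recovered the area spectrum of
Bekenstein \cite{bek}. Biswas and Shivottam \cite{bs} applied the Compton
condition to extremal Kerr-de Sitter (KdS) black holes. They observed that only
finitely many levels exist, leaving the physical reason open, and fitted the
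root mean square (RMS) deviation from the First Law by
$\Lambda^{0.45\pm0.01}$. We know of no analytic treatment of this deviation.
Other work on de Sitter black holes \cite{meitei,jalal} uses different
quantization rules, which give equally spaced areas.

In this article, we solve the model of \cite{bs} and its extension to the whole
Kerr-Newman-de Sitter (KNdS) family. The key step is to express the Compton
condition through the horizon area, where it becomes a quadratic equation
(Secs.~\ref{sec:knds} and \ref{sec:quantum}). This leads to the following sharp
asymptotics as $\Lambda\to0$, stated precisely in Sec.~\ref{subsec:results}.
\begin{center}
\begin{tabular}{lcc}
\hline
Family & Number of states & RMS deviation\\
\hline
Extremal, uncharged \cite{bs} & $(3\Lambda)^{-1}$ & $0.170\,\Lambda^{1/2}$\\
All uncharged & $0.0751\,\Lambda^{-2}$ & $\propto\Lambda$\\
Charged, steps with $\delta Q=0$ & $\propto\Lambda^{-5/2}$ & $\propto\Lambda^{5/4}$\\
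Charged, steps with $\delta Q\neq0$ & $\propto\Lambda^{-5/2}$ & $\propto\Lambda^{1/2}$\\
\hline
\end{tabular}
\end{center}
All derivations are analytic, and we use Planck units.

\section{\label{sec:knds}Kerr-Newman-de Sitter Spacetime}
Put $\lambda=\Lambda/3>0$. The KNdS metric is
\begin{multline}
ds^2=-\frac{\Delta_r}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2
+\frac{\rho^2}{\Delta_r}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2\\
+\frac{\Delta_\theta\sin^2\theta}{\rho^2}
\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2,
\end{multline}
with $\rho^2=r^2+a^2\cos^2\theta$, $\Delta_\theta=1+\lambda a^2\cos^2\theta$,
$\Xi=1+\lambda a^2$, $m>0$ and
\begin{equation}
\Delta_r=(r^2+a^2)(1-\lambda r^2)-2mr+q^2 .
\end{equation}
Its mass, angular momentum and charge are $M=m/\Xi^2$, $J=aM$ and $Q=q/\Xi$.

\subsection{Horizons of the KNdS spacetime}
By a black hole horizon we mean a root $r_+>0$ of $\Delta_r$ with
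$\Delta_r'(r_+)\ge0$. This includes the degenerate cases in which $r_+$ meets
the Cauchy horizon $r_-$ or the cosmological horizon $r_c$. Its entropy,
temperature, angular velocity and electric potential are \cite{sekiwa,dolan}
\begin{equation}\label{pots}
\begin{aligned}
S&=\frac{\pi(r_+^2+a^2)}{\Xi}, & T&=\frac{\Delta_r'(r_+)}{4\pi(r_+^2+a^2)},\\
\Omega&=\frac{a(1-\lambda r_+^2)}{r_+^2+a^2}, & \Phi&=\frac{qr_+}{r_+^2+a^2}.
\end{aligned}
\end{equation}
Here $\Omega$ equals the quantity $\Omega_H=\tilde\Omega-\Omega_\infty$ of
\cite{bs}. We introduce
\begin{equation}
n=Mr_+,\qquad \sigma=S/\pi,\qquad u=\lambda\sigma,
\end{equation}
with $n$ real for the moment. The definitions give
\begin{equation}\label{basic}
r_+^2+a^2=\Xi\sigma,\qquad 1-\lambda r_+^2=\Xi(1-u),\qquad
r_+^2+(1-u)a^2=\sigma .
\end{equation}
Dividing $\Delta_r(r_+)=0$ by $\Xi^2$, and multiplying the last identity in
(\ref{basic}) by $M^2$, we obtain
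\begin{align}
2n&=\sigma(1-u)+Q^2,\label{area}\\
\sigma M^2&=n^2+(1-u)J^2.\label{mass}
\end{align}
Eliminating $n$ would return the known generalized Christodoulou-Ruffini formula
\cite{cck,sekiwa}. For our purposes it is better to keep $n$.

By (\ref{basic}), $\Delta_r'(r_+)=2\Xi\,[r_+(1-2u)-\Xi M]$ and
$\Xi\sigma M^2=n^2+J^2$. Hence (\ref{pots}) becomes
\begin{equation}\label{TOP}
T=\frac{n(1-2u)-X}{2\pi\sigma M},\qquad
\Omega=\frac{(1-u)J}{\sigma M},\qquad
\Phi=\frac{nQ}{\sigma M},
\end{equation}
where $X=(n^2+J^2)/\sigma$.

\section{\label{sec:quantum}Quantum KNdS Black Holes}
The particle-like condition \cite{silk,bs} is $n\in\{1,2,\dots\}$. By
(\ref{area}), it is a quantization rule for the entropy,
\begin{equation}\label{rule}
S\Big(1-\frac{\Lambda S}{3\pi}\Big)+\pi Q^2=2\pi n ,
\end{equation}
in which $J$ does not appear. We now determine which triples $(n,J,Q)$ occur.

The condition $T\ge0$ implies $n\le\sigma(1-2u)$, while (\ref{area}) gives
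$\sigma(1-u)\le2n$. Together these force $u\le1/3$. So $u$ is the smaller root
of $u(1-u)=\lambda(2n-Q^2)$, and
\begin{equation}\label{solution}
\sigma=\frac{2(2n-Q^2)}{1+\sqrt{1-4\lambda(2n-Q^2)}},\qquad
M=\sqrt{\frac{n^2+J^2}{\sigma}-\lambda J^2}.
\end{equation}
Since $\sigma(1-2u)=2n-Q^2-\lambda\sigma^2$, the conditions $0<u\le1/3$ and
$T\ge0$ read
\begin{equation}\label{allowed}
0<\lambda(2n-Q^2)\le\frac29,\qquad J^2\le n\,(n-Q^2-\lambda\sigma^2).
\end{equation}
Conversely, suppose that (\ref{allowed}) holds. Define $\sigma$ and $M$ by
(\ref{solution}), and set $r_+=n/M$, $a=J/M$, $m=\Xi^2M$ and $q=\Xi Q$. Then
(\ref{mass}) gives (\ref{basic}), Eq.~(\ref{area}) gives $\Delta_r(r_+)=0$, and
(\ref{allowed}) gives $T\ge0$. Thus \emph{a triple $(n,J,Q)$ describes a black
hole if and only if it satisfies (\ref{allowed}), and that black hole is
unique}. We call such triples \emph{allowed}. They obey
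\begin{equation}\label{bounds}
|J|<n,\qquad Q^2<n,\qquad n\le\sigma\le3n,\qquad
n\le\frac{u(1-2u)}{\lambda}\le\frac{3}{8\Lambda}.
\end{equation}

For $Q=0$, the conditions (\ref{allowed}) reduce to
\begin{equation}\label{neutral}
n\le K\equiv\frac1{3\Lambda},\qquad J^2\le n^2\,\frac{1-3u}{1-u}.
\end{equation}
This explains the finite spectrum seen in \cite{bs}. The level number is an
increasing function of the horizon area $A=4S$, and $n\le K$ is precisely the
classical bound $A\le4\pi/\Lambda$ of Hayward, Shiromizu and Nakao \cite{hsn}.
The second condition is the area-angular momentum inequality of \cite{grs},
whose charged version is proved in \cite{bk}.

\subsection{The extremal levels}
The levels of \cite{bs} have $Q=T=0$ and $J>0$, with no integrality condition
on $J$. They are therefore $n=1,\dots,N$, where $N$ is the largest integer
strictly below $K$. Put
\begin{equation}
z=\frac nK,\qquad u=\frac{1-\sqrt{1-8z/9}}{2},\qquad P=\frac{(1-u)(2-3u)}{2}.
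\end{equation}
Equality holds in the second condition of (\ref{neutral}). Using
$\sigma=2n/(1-u)$ and $(1-3u)(2-3u)=2(1-z)$, we find
\begin{equation}\label{ladder}
M=\sqrt{nP},\qquad J=n\sqrt{\frac{1-z}{P}},\qquad
\Omega=\frac{1-u}{2-3u}\sqrt{\frac{1-z}{n}} .
\end{equation}
In particular, the mass equation that was treated numerically in \cite{bs} has
the solution
\begin{equation}
M^2=\frac n2\Big(1+\sqrt{1-\tfrac83\Lambda n}\Big)-\Lambda n^2 .
\end{equation}
Differentiating $4\lambda^2J^2=u^2(1-u)(1-3u)$, and substituting $r_+=n/M$ and
$a=J/M$ in $\Delta_r''=2(1-\lambda a^2-6\lambda r^2)$, gives
\begin{equation}
\frac{dJ}{dn}=\frac{1-4\Lambda n}{(1-2u)\sqrt{(1-u)(1-3u)}},\qquad
\Delta_r''(r_+)=\frac{2(1-4\Lambda n)}{P}.
\end{equation}
The levels with $n<1/(4\Lambda)$ are thus cold black holes ($r_-=r_+$), and
those with $n>1/(4\Lambda)$ are of rotating Nariai type ($r_+=r_c$), in the
terminology of \cite{booth}. The maximum of $J$ noticed in \cite{bs} is the
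ultracold point that separates them.

\subsection{The full spectrum}
Following \cite{silk}, we define the full \emph{uncharged spectrum} as the set
of allowed triples with integer $n$, integer $J$ and $Q=0$. The \emph{charged
spectrum} admits $Q\in e\mathbb Z$, for a fixed unit $e>0$.\footnote{By
(\ref{bounds}), the flat-space extremal states $|J|=n$ of \cite{silk} are not
allowed for any $\Lambda>0$. The extremal levels of \cite{bs} generally have
non-integer $J$, so they need a separate analysis.}

Let $\mathcal D$ be the region of real allowed triples at $\lambda=1$. A triple
is allowed at general $\lambda$ exactly when
$(\lambda n,\lambda J,\sqrt\lambda\,Q)\in\mathcal D$. The set $\mathcal D$ is
bounded and semi-algebraic, and has volume $|\mathcal D|>0$. Counting lattice
points, the number of charged states is
\begin{equation}\label{countQ}
e^{-1}|\mathcal D|\,\lambda^{-5/2}\,(1+o(1)).
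\end{equation}
The slice $Q=0$ has a rectifiable boundary. Its area follows from
(\ref{neutral}), and the number of uncharged states is
\begin{equation}\label{count0}
c_0\Lambda^{-2}+\mathcal O(\Lambda^{-1}),
\end{equation}
where, with the substitution $w=2-3u$,
\begin{align}
c_0&=\frac92\int_0^{1/3}u(1-2u)\sqrt{(1-u)(1-3u)}\,du\nonumber\\
&=\frac1{6\sqrt3}\int_1^2(2-w)(2w-1)\sqrt{w^2-1}\,dw
=\frac{5\ln(2+\sqrt3)}{24\sqrt3}-\frac1{12}.
\end{align}

\section{\label{sec:firstlaw}First Law of thermodynamics}
Take any two black holes with the same $\Lambda$. Let $\delta Y$ and $\bar Y$ be
the difference and the arithmetic mean of the two values of a quantity $Y$. The
exact rule $\delta(YZ)=\bar Y\delta Z+\bar Z\delta Y$, applied to (\ref{area}),
(\ref{mass}) and the definition of $X$, gives
\begin{align*}
2\,\delta n&=(1-2\bar u)\,\delta\sigma+2\bar Q\,\delta Q,\\
\delta X&=2\bar M\,\delta M+2\lambda\bar J\,\delta J,\\
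\bar\sigma\,\delta X+\bar X\,\delta\sigma&=2\bar n\,\delta n+2\bar J\,\delta J .
\end{align*}
Eliminating $\delta n$ and $\delta X$, we get
\begin{equation}\label{exact}
\delta M=\frac{\bar n(1-2\bar u)-\bar X}{2\pi\bar\sigma\bar M}\,\delta S
+\frac{(1-\bar u)\bar J}{\bar\sigma\bar M}\,\delta J
+\frac{\bar n\bar Q}{\bar\sigma\bar M}\,\delta Q .
\end{equation}
The coefficients are the potentials (\ref{TOP}) with every variable replaced by
its mean. So a First Law holds exactly for every transition, however
large.\footnote{The device is that of discrete gradients in numerical analysis
\cite{gonzalez}.} As the two states merge, (\ref{exact}) gives
\begin{equation}\label{diff}
dM=T\,dS+\Omega\,dJ+\Phi\,dQ .
\end{equation}
Only (\ref{area}) and (\ref{mass}) were used, so (\ref{diff}) holds wherever the
functions (\ref{solution}) are smooth.

The deviation studied in \cite{bs} arises when the potentials are evaluated in
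the initial state instead:
\begin{equation}\label{dev}
d=\delta M-T\,\delta S-\Omega\,\delta J-\Phi\,\delta Q .
\end{equation}
We now estimate its sum of squares. Throughout, $L=\ln(1/\Lambda)$.

\subsection{\label{subsec:ext}Analysis of the extremal levels}
Let $d_n$ be (\ref{dev}) for the step $n\to n+1$, where $1\le n\le N-1$. We take
$K\ge8$, and all implied constants in this subsection are absolute. Along the
curve (\ref{ladder}) we have $T=0$, so $M'=\Omega J'$ by (\ref{diff}). Therefore
\begin{equation}\label{double}
d_n=\int_n^{n+1}\big[\Omega(y)-\Omega(n)\big]J'(y)\,dy
=\iint_{n<x<y<n+1}\Omega'(x)J'(y)\,dx\,dy .
\end{equation}

\emph{Levels with $n\le3K/4$.} Here the integration variables have $z\le7/8$.
By (\ref{ladder}), $\sqrt n\,\Omega$ and $J/n$ are analytic functions of
$z=9\lambda n$ on $[0,7/8]$. To first order $u=2\lambda n$ and
$P=1-5\lambda n$, so these functions begin as $\frac12(1-\frac72\lambda n)$ and
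$1-2\lambda n$. It follows that
\begin{align*}
\Omega'(x)&=-\tfrac14x^{-3/2}\big[1+\tfrac72\lambda x
+\mathcal O(\lambda^2x^2)\big],\\
J'(y)&=1-4\lambda y+\mathcal O(\lambda^2y^2).
\end{align*}
Then (\ref{double}) gives
\begin{equation}\label{low}
d_n=\alpha_n+\lambda\beta_n+\mathcal O(\lambda^2n^{1/2}),
\end{equation}
where, integrating over the same triangle,
\begin{align}
\alpha_n&=-\frac14\iint x^{-3/2}
=-\frac{1}{2\sqrt n\,(\sqrt n+\sqrt{n+1})^2},\\
\beta_n&=\iint x^{-3/2}\big(y-\tfrac78x\big)
=\frac{15}{4}\sqrt n+\frac1{\sqrt n}-\frac52\big[(n+1)^{3/2}-n^{3/2}\big].
\end{align}
The integrals show that $\alpha_n=\mathcal O(n^{-3/2})$ and
$\beta_n=\mathcal O(n^{-1/2})$. Hence
$d_n^2=\alpha_n^2+2\lambda\alpha_n\beta_n+\mathcal O(\lambda^2/n)$. Extending
the sums of the first two terms to infinity costs $\mathcal O(\Lambda^2)$, so
\begin{equation}\label{sumlow}
\sum_{n\le3K/4}d_n^2=\Sigma_0+\Sigma_1\Lambda+\mathcal O(\Lambda^2L),
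\end{equation}
with
\begin{equation}
\Sigma_0=\sum_{n\ge1}\alpha_n^2,\qquad
\Sigma_1=\frac23\sum_{n\ge1}\alpha_n\beta_n .
\end{equation}

\emph{Levels with $n>3K/4$.} By (\ref{ladder}),
\[
\frac{K\,\Omega}{\sqrt{K-n}}=\frac{1-u}{(2-3u)\sqrt z},\qquad
\frac{J}{\sqrt{K(K-n)}}=\frac z{\sqrt P}.
\]
The right-hand sides are analytic on $3/4\le z\le1$, and equal $2/3$ and
$\sqrt3$ at $z=1$. Differentiating and using $3K=1/\Lambda$, we have for $x<y$
\begin{equation}
\Omega'(x)J'(y)=\frac{\sqrt\Lambda}{2\sqrt{(K-x)(K-y)}}
\Big[1+\mathcal O\Big(\frac{K-x}{K}\Big)\Big].
\end{equation}
Write $f=K-N\in(0,1]$ and $k=N-1-n\ge0$, so that $K-n=k+1+f$. The leading factor
is positive and symmetric in $x$ and $y$. Its integral over the triangle is half
of that over the square, which gives
\begin{equation}\label{high}
d_n=\sqrt\Lambda\,\big(\sqrt{k+1+f}-\sqrt{k+f}\big)^2
\big[1+\mathcal O((k+1)\Lambda)\big].
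\end{equation}
The squared difference is at most $1/(k+1)$, so the error in $d_n^2$ is
$\mathcal O(\Lambda^2/(k+1))$, uniformly in $f$. Extending the sum over $k$ to
infinity costs $\mathcal O(\Lambda^2)$. Thus
\begin{equation}\label{sumhigh}
\sum_{3K/4<n<N}d_n^2=E(f)\,\Lambda+\mathcal O(\Lambda^2L),
\end{equation}
where
\begin{equation}
E(f)=\sum_{k\ge0}\big(\sqrt{k+1+f}-\sqrt{k+f}\big)^4 .
\end{equation}

\subsection{\label{subsec:full}Analysis of the full spectrum}
Fix a non-zero lattice step $v=(v_n,v_J,v_Q)$, with $v_Q=0$ for the uncharged
spectrum. Let $\mathcal T_v$ be the set of states $p=(n,J,Q)$ for which $p+v$ is
also a state, and let $d(p)$ be (\ref{dev}) for $p\to p+v$. Implied constants
may now depend on $v$ and $e$. Passing from states to transitions removes only a
boundary layer of the allowed region. Hence $\#\mathcal T_v$ is also given by
(\ref{count0}) or (\ref{countQ}).

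We first need uniform bounds on derivatives. By (\ref{allowed}) and
(\ref{bounds}), every state lies in the set
\[
\mathcal K=\big\{(n,J,Q;\lambda):\ n>0,\ |J|\le n,\ Q^2\le n,\
0\le\lambda(2n-Q^2)\le\tfrac29\big\}.
\]
The section $n=1$ of $\mathcal K$ is compact, and the functions
(\ref{solution}) are analytic in a neighbourhood of it. They also scale:
$M/\sqrt n$, $S/n$ and $\sqrt n\,T$ depend only on $J/n$, $Q/\sqrt n$ and
$\lambda n$. On a scale-invariant neighbourhood of $\mathcal K$, therefore,
\begin{equation}\label{symbol}
\partial_n^{\,i}\partial_J^{\,j}\partial_Q^{\,k}\partial_\lambda^{\,l}\,Y
=\mathcal O\big(n^{\gamma-i-j-k/2+l}\big),
\end{equation}
where $\gamma=\frac12,\,1,\,-\frac12$ for $Y=M,\,S,\,T$ respectively.

Let $D_v$ denote the derivative along $v$. By (\ref{diff}), the first-order
terms in the Taylor expansion of (\ref{dev}) cancel. Whenever the segment from
$p$ to $p+v$ stays in the above neighbourhood, we get
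\begin{equation}\label{taylor}
d(p)=\int_0^1(1-\tau)\big[D_v^2M(p+\tau v)-T(p)\,D_v^2S(p+\tau v)\big]d\tau .
\end{equation}

\emph{Steps with $v_Q=0$.} The slices of $\mathcal K$ at fixed $Q$ and $\lambda$
are convex, and they grow as $\lambda$ decreases. So (\ref{taylor}) holds for
every $p\in\mathcal T_v$, and continues to hold as $\lambda$ is lowered to $0$.
From (\ref{symbol}),
\begin{equation}\label{dbound}
d(p)=\mathcal O(n^{-3/2}),\qquad d(p)-d^0(p)=\mathcal O(\lambda n^{-1/2}),
\end{equation}
where $d^0$ is the value at $\lambda=0$. There $S$ is affine in $n$, so
\begin{equation}
d^0(p)=M_0(p+v)-M_0(p)-D_vM_0(p),\qquad M_0=\sqrt{\frac{n^2+J^2}{2n-Q^2}} .
\end{equation}

Let $\mathcal T_v^0$ be the set of lattice points $p$ such that both $p$ and
$p+v$ satisfy $n\ge1$ and $J^2<n(n-Q^2)$. By (\ref{allowed}),
$\mathcal T_v\subset\mathcal T_v^0$, and each point of $\mathcal T_v^0$ belongs
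to $\mathcal T_v$ once $\Lambda$ is small enough. At given $n$, the set
$\mathcal T_v^0$ has $\mathcal O(n)$ points in the uncharged case and
$\mathcal O(n^{3/2})$ in the charged case. Since $d^2=\mathcal O(n^{-3})$,
dominated convergence gives in both cases
\begin{equation}\label{Sv}
\sum_{p\in\mathcal T_v}d(p)^2\longrightarrow
\Sigma_v\equiv\sum_{p\in\mathcal T_v^0}d^0(p)^2<\infty\qquad(\Lambda\to0).
\end{equation}

In the uncharged case, the error in (\ref{Sv}) is $\mathcal O(\Lambda L)$.
Indeed, by (\ref{dbound}), replacing $d$ by $d^0$ on $\mathcal T_v$ costs
$\mathcal O(\sum_{n\le K}n\cdot\lambda n^{-2})$. Next, a point with $|J|<n$ that
is not allowed satisfies $0<n-|J|<9\lambda n^2$. This is trivial for $n>K$, and
otherwise follows from (\ref{allowed}) and $\sigma\le3n$. So
$\mathcal T_v^0\setminus\mathcal T_v$ has $\mathcal O(\min(\lambda n^2,n))$
points at given $n$, and these also contribute $\mathcal O(\Lambda L)$.

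We must still check that $\Sigma_v>0$, and it is enough to consider $Q=0$.
Suppose that $D_v^2M_0$ vanished on the cone $|J|<n$. Then the rational function
$(n^2+J^2)/(2n)$ would be the square of a real affine function on every line
parallel to $v$ that meets the cone. If $v_n\ne0$, this fails on any such line
that misses the origin, because there is a pole at $n=0$. If $v_n=0$, it fails
because the function is then a quadratic with no real zero. Hence
$D_v^2M_0\ne0$ on some ray of rational slope inside the cone. On that ray
$d^0=\frac12D_v^2M_0+\mathcal O(n^{-5/2})$, and the first term is a non-zero
multiple of $n^{-3/2}$. So $d^0\ne0$ at its distant lattice points, which lie in
$\mathcal T_v^0$.

\emph{Steps with $v_Q\ne0$.} Along the segment, $J/n$, $Q/\sqrt n$ and
$\lambda n$ change by $\mathcal O(n^{-1/2})$. So (\ref{taylor}) applies for all
$n$ above a constant independent of $\Lambda$, and (\ref{symbol}) gives
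\begin{equation}\label{dQ}
d(p)=\tfrac12v_Q^2H(p)+\mathcal O(n^{-1}),\qquad
H=\partial_Q^2M-T\,\partial_Q^2S=\mathcal O(n^{-1/2}).
\end{equation}
For the remaining values of $n$, both $d$ and $H$ are bounded, so (\ref{dQ})
holds there too. Thus $d^2=\frac14v_Q^4H^2+\mathcal O(n^{-3/2})$, and by
(\ref{bounds}) these errors sum to $\mathcal O(\lambda^{-1})$.

By scaling, $H=\sqrt\lambda\,h(\lambda n,\lambda J,\sqrt\lambda\,Q)$, where $h$
is $H$ at $\lambda=1$. The sum of $H^2$ is therefore a Riemann sum over
$\mathcal D$. It converges, since $h$ is continuous away from $n=0$ and the
states with $\lambda n<\epsilon$ contribute only
$\mathcal O(\epsilon^{3/2}\lambda^{-3/2})$. We obtain
\begin{equation}\label{sumQ}
\sum_{p\in\mathcal T_v}d(p)^2=\frac{v_Q^4}{4e}\,\lambda^{-3/2}
\Big(\int_{\mathcal D}h^2+o(1)\Big).
\end{equation}
This integral is positive. Differentiating
$\partial_QM=T\,\partial_QS+\Phi$ gives
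$H=\partial_QT\,\partial_QS+\partial_Q\Phi$, which equals $n/(\sigma M)>0$ at
$Q=0$.

\subsection{\label{subsec:results}Results}
For the extremal levels, the RMS deviation is defined by
$\delta_{RMS}^2=(N-1)^{-1}\sum_{n=1}^{N-1}d_n^2$. We add (\ref{sumlow}) and
(\ref{sumhigh}), and use
$(N-1)^{-1}=3\Lambda\,[1+3(1+f)\Lambda+\mathcal O(\Lambda^2)]$. This proves our
first result.

\begin{theorem}\label{thm1}
For the extremal uncharged levels, as $\Lambda\to0$,
\begin{equation}\label{main}
\delta_{RMS}=\sqrt{3\Sigma_0\Lambda}\,
\bigg[1+\Big(\frac{\Sigma_1+E(f)}{2\Sigma_0}+\frac32(1+f)\Big)\Lambda
+\mathcal O\Big(\Lambda^2\ln\frac1\Lambda\Big)\bigg],
\end{equation}
where $f=1/(3\Lambda)-N\in(0,1]$ and
\begin{equation}
\Sigma_0=\sum_{n\ge1}\frac{(\sqrt{n+1}-\sqrt n)^4}{4n}.
\end{equation}
\end{theorem}

The leading coefficient is $\sqrt{3\Sigma_0}\approx0.170$.\footnote{The first
five terms of $\Sigma_0$ add up to $0.00936$. The bounds
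$[64n(n+\frac12)^2]^{-1}\le\alpha_n^2\le[64n^2(n+1)]^{-1}$ place the rest
between $0.00022$ and $0.00023$.} The estimate $\mathcal O(\Lambda^{0.45})$ of
\cite{bs} is therefore valid as an upper bound, but $0.45\pm0.01$ is not the
asymptotic exponent. We have not attempted to reproduce their fit, which covers
a finite range of $\Lambda$.

Since $E(0)-E(1)=1$, the coefficient of $\Lambda$ inside the bracket jumps by
$1/(2\Sigma_0)-3/2\approx51$ whenever a new level enters the spectrum. So
$\delta_{RMS}/\sqrt\Lambda$ has no asymptotic expansion in powers of $\Lambda$.
If only the cold levels $n<1/(4\Lambda)$ are kept, (\ref{sumlow}) gives instead
$\delta_{RMS}=\sqrt{4\Sigma_0\Lambda}\,[1+\mathcal O(\Lambda)]$, with the same
exponent.

Eqs.~(\ref{low}) and (\ref{high}) also account for the peaks at both ends of the
spectrum that are plotted in \cite{bs}. The deviation is of order $1$ at the
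bottom, of order $\Lambda^{1/2}$ at the top, and $\mathcal O(\Lambda^{3/2})$ in
the bulk. In the limit, the step $1\to2$ alone supplies about $77\%$ of the sum
of squares.

For the full spectrum, let $\delta_v$ be the RMS of $d(p)$ over $\mathcal T_v$.
Dividing (\ref{Sv}) and (\ref{sumQ}) by the counts (\ref{count0}) and
(\ref{countQ}) proves our second result.

\begin{theorem}\label{thm2}
Fix $e>0$ and a lattice step $v\ne0$, and let $\Lambda\to0$.
\begin{enumerate}
\item[(i)] On the uncharged spectrum,
\[
\delta_v=\Big(\frac{\Sigma_v}{c_0}\Big)^{1/2}\Lambda\,
\Big[1+\mathcal O\Big(\Lambda\ln\frac1\Lambda\Big)\Big].
\]
\item[(ii)] On the charged spectrum, if $v_Q=0$,
\[
\delta_v=\Big(\frac{e\,\Sigma_v}{3^{5/2}|\mathcal D|}\Big)^{1/2}
\Lambda^{5/4}\,[1+o(1)].
\]
\item[(iii)] On the charged spectrum, if $v_Q\ne0$,
\[
\delta_v=v_Q^2\Big(\frac1{12|\mathcal D|}\int_{\mathcal D}h^2\Big)^{1/2}
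\Lambda^{1/2}\,[1+o(1)].
\]
\end{enumerate}
Here $\Sigma_v$ is the sum (\ref{Sv}) over the respective lattice. All three
coefficients are finite and strictly positive.
\end{theorem}

\section{\label{sec:conclusion}Conclusion}
The particle-like condition on a KNdS black hole is the entropy rule
(\ref{rule}), and its spectrum is given by (\ref{solution}) and
(\ref{allowed}). The spectrum is finite because a positive cosmological constant
bounds the horizon area, which is a classical fact. The deviation from the First
Law comes from evaluating the potentials at one end of a finite step, and it
disappears with the averaged potentials in (\ref{exact}).

Theorem~\ref{thm1} replaces the fitted exponent of \cite{bs} by the exact value
$1/2$, with its coefficient and first correction. Theorem~\ref{thm2} gives the
corresponding exponents for non-extremal and charged black holes. For
transitions at fixed charge, the sum of squared deviations tends to a constant
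set by the Planck-scale states, and the RMS falls as the inverse square root of
the number of states. For transitions that change the charge, the sum is
dominated by black holes of cosmological size. These statements concern the
quantization rule of \cite{silk,bs}. Whether that rule follows from a theory of
quantum gravity is a separate question, which we have not addressed.

\end{document}
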